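# Garside structures on complex braid groups: the full infinite family, and generation by braid reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bessis and Corran proved that the braid group of $G(e,e,r)$ has a Garside structure generated by braid reflections. We prove that the braid group of every $G(de,e,r)$ has a Garside structure with finitely many simple elements. We also determine all irreducible complex reflection groups whose braid group has a Garside structure generated by braid reflections. They are the well-generated groups, the groups of rank two, and the groups $G(3d,3,3)$.

## 1. Introduction

Let $W$ be a finite complex reflection group and $B(W)$ its braid group. Write $B(de,e,r)$ for $B(G(de,e,r))$. A *braid reflection* is a positively oriented generator of the monodromy around a reflecting hyperplane [BMR].

In this paper a Garside structure always has finitely many simple elements. We call it a *reflection Garside structure* if its monoid is generated by braid reflections.

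### Previous results

- Bessis and Corran [BC] constructed a reflection Garside structure on $B(e,e,r)$, with a homogeneous presentation and with Garside element the lcm of the atoms. Corran and Picantin [CP] found another one.
- Bessis [B2] constructed a reflection Garside structure whenever $W$ is well-generated, that is, generated by $\operatorname{rank}W$ reflections.
- Reflection Garside structures exist for all irreducible $W$ of rank two; see Haladjian [Ha] and the references there.

The remaining irreducible groups are $G_{31}$ and the groups $G(de,e,r)$ with $d,e\ge2$ and $r\ge3$.

For $G_{31}$ there is a Garside *groupoid* [B2, Ga]. For $B(de,e,r)$, the existence of a Garside structure is recorded as unknown in [LL2]. Corran, Lee and Lee [CLL] then constructed *quasi*-Garside structures. These are sometimes quoted as Garside structures [Go, Remark 4.22], but they have infinitely many atoms.

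Some congruence classes of $e$ are covered by isomorphisms with other groups (cf. [CM, §2]). If $e\equiv\pm1 \pmod r$, then $B(de,e,r)$ is isomorphic to the Artin group of type $B_r$. If $r\mid e$, it is the product of $\mathbb Z$ and the Artin group of type $\widetilde A_{r-1}$, which is Garside by Haettel and Huang [HH].

### New results

**Theorem A.** For all $d,r\ge2$ and $e\ge1$, the group $B(de,e,r)$ has a Garside structure with $r^2$ atoms and $\binom{2r}{r}$ simple elements. The monoid has a homogeneous quadratic presentation, and the Garside element is the lcm of the atoms. Consequently $B(W)$ is a Garside group for every irreducible $W\neq G_{31}$.

For $e\ge2$, some of these atoms are not braid reflections. The next theorem says exactly when this can be avoided.

**Theorem B.** Let $W$ be an irreducible complex reflection group. Then $B(W)$ has a reflection Garside structure if and only if $W$ is well-generated, or has rank two, or is $G(3d,3,3)$ for some $d\ge2$.

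The new parts of Theorem B are the construction for $G(3d,3,3)$ in §4 and the whole "only if" direction in §§5–6. In particular, the groupoid for $G_{31}$ cannot be replaced by a Garside monoid generated by braid reflections. We do not decide whether $B(G_{31})$ has a Garside structure of some other kind.

## 2. Preliminaries

### Garside structures

A *Garside structure* on a group $G$ is a submonoid $M$ and an element $\Delta\in M$ such that:

1. the relation $x\le y\iff x^{-1}y\in M$ is a lattice order on $G$, with finite intervals;
2. $\Delta^{-1}M\Delta=M$, and the set $[1,\Delta]$ of *simple elements* generates $M$.

This is equivalent to the usual definition [DDGKM]. Left multiplication preserves $\le$. Some positive power $D$ of $\Delta$ is central, and every element lies between two powers of $D$. Since intervals are finite, a nonempty set that is bounded below has a meet, which is the meet of a finite subset.

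### Braid groups

We use the following facts, where $n$ is the rank of $W$.

**(F1)** Conjugacy classes of braid reflections correspond to $W$-orbits of hyperplanes, and form a basis of the abelianization of $B(W)$ [BMR]. So there is a homomorphism $\ell:B(W)\to\mathbb Z$ equal to $1$ on all braid reflections. In a reflection Garside structure, every braid reflection is therefore conjugate to an atom.

**(F2)** The cohomological dimension of $B(W)$ is at most $n$. Indeed, the regular orbit space is a smooth affine variety of dimension $n$, and it is aspherical [B2].

**(F3)** If $W_0$ is the stabilizer of a point, the inclusion of a small ball around that point induces an injection $B(W_0)\to B(W)$ [BMR, §2.D]. It sends braid reflections to braid reflections.

Let $\mathrm{Art}_r=\langle t,s_1,\dots,s_{r-1}\rangle$ be the Artin group of type $B_r$, with $ts_1ts_1=s_1ts_1t$. The map $t\mapsto\sigma_1^2$, $s_i\mapsto\sigma_{i+1}$ identifies it with the group of braids in $\mathrm{Br}_{r+1}$ whose first strand is pure. Define $\omega:\mathrm{Art}_r\to\mathbb Z$ by $\omega(t)=1$ and $\omega(s_i)=0$.

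**(F4)** For $d\ge2$ we have $B(de,e,r)=\omega^{-1}(e\mathbb Z)$. Its braid reflections are the $\mathrm{Art}_r$-conjugates of $s_1$ and of $t^e$. For $r\ge3$ they form two conjugacy classes in $B(de,e,r)$ [BMR, §3; CLL].

## 3. Proof of Theorem A

**Proposition 3.1.** Let $(M,\Delta)$ be a Garside structure on $G$, and let $\omega:G\to\mathbb Z$ be a homomorphism with $\omega(\Delta)=1$. For $e\ge1$ put $H=\omega^{-1}(e\mathbb Z)$ and
$$\Phi(g)=g\,\Delta^{(e-1)\omega(g)}.$$
Then $(\Phi(M),\Delta^e)$ is a Garside structure on $H$, and $\Phi:G\to H$ is an isomorphism of lattices.

*Proof.* We have $\omega(\Phi(g))=e\,\omega(g)$. Hence $\Phi$ is a bijection onto $H$, with inverse $h\mapsto h\Delta^{-(e-1)\omega(h)/e}$. Put $\varphi(g)=\Delta^{-1}g\Delta$. Then $\Phi$ commutes with $\varphi$, and
$$\Phi(xy)=\Phi(x)\,\Phi\bigl(\varphi^{(e-1)\omega(x)}(y)\bigr).\tag{1}$$
Since $\varphi(M)=M$, equation (1) shows that $\Phi(M)$ is a submonoid. It also shows that $\Phi(x)^{-1}\Phi(x')\in\Phi(M)$ if and only if $x^{-1}x'\in M$. So $\Phi$ is an isomorphism of ordered sets.

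The element $\Phi(\Delta)=\Delta^e$ normalizes $\Phi(M)$. Finally, $\varphi$ preserves $[1,\Delta]$, so by (1) the interval $[1,\Delta^e]=\Phi([1,\Delta])$ generates $\Phi(M)$. ∎

Apply this to the dual Garside structure on $\mathrm{Art}_r$ [B1]. Its Garside element is $\delta=ts_1\cdots s_{r-1}$, which is the lcm of the atoms and satisfies $\omega(\delta)=1$. It has $r^2$ atoms, $\binom{2r}r$ simple elements, and a presentation by relations $xy=x'y'$ between atoms.

All these properties, apart from the value of $\omega$, depend only on the ordered set with its points $1$ and $\delta$. For the last one, note that words in the atoms correspond to saturated chains starting at $1$. The monoid has a quadratic presentation exactly when any two such chains with the same endpoint are connected by moves replacing two consecutive steps by two others.

By (F4), this proves the statement about $B(de,e,r)$. The last sentence of Theorem A follows from the results recalled in §1. ∎

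## 4. A reflection Garside structure for $G(3d,3,3)$

Let $r=3$ and $\delta=ts_1s_2$. Put $a=s_1$, $b=s_2$ and $c=\delta s_2\delta^{-1}$. Conjugation by $\delta$ permutes $a,b,c$ cyclically, and $\delta^3$ is central. The kernel $K$ of $\omega$ is the Artin group of type $\widetilde A_2$ on $a,b,c$ [KP]. From $t^{-1}=ab\,\delta^{-1}$ we get
$$B(3d,3,3)=K\times\langle\delta^3\rangle,\qquad t^3=\delta^3(abc)^{-2}.\tag{2}$$

We use the doubling construction of Haettel and Huang [HH], applied to a new set $U$. It lies in the monoid
$$N=\langle a,b,c,f\mid ab=bf=fa,\ \ aca=cac,\ \ bcb=cbc\rangle^+ .$$
This is the Corran–Picantin monoid of type $(3,3,3)$ with one relation deleted. Eliminating $f$ shows that the group with this presentation is $K$. Reversing words and exchanging $a$ with $b$ defines an anti-automorphism of $N$, which we call the *mirror*.

**Lemma 4.1.** The monoid $N$ is cancellative. Two elements with a common right (or left) multiple have a right (or left) lcm. The letters $c,f$ have no common right multiple. The right lcm $x\vee y$ of any other two distinct letters is given by their defining relation.

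*Proof.* Write the relations as $x\,\theta(x,y)=y\,\theta(y,x)$, and extend $\theta$ to words by word reversing. We use Dehornoy's criterion for homogeneous complemented presentations [DDGKM, §II.4]. It gives left cancellativity and the statements about right multiples, provided that for all distinct letters $x,y,z$ the words $\theta(\theta(x,y),\theta(x,z))$ and $\theta(\theta(y,x),\theta(y,z))$ are equivalent or both undefined.

If $\{x,y,z\}=\{a,b,f\}$, both words are empty. If $c\in\{x,y,z\}$, then $\theta(\theta(x,y),\theta(x,z))$ is undefined for every ordering of the triple. Indeed, either one of its arguments is undefined, or its arguments are $\{b,ca\}$, $\{f,cb\}$ or $\{ac,bc\}$. In each of these cases reversing reaches the pair $\{c,f\}$, which has no relation.

The mirror gives the remaining statements. ∎

Let $\tau,\tau'$ stand for any of the words $ab,bf,fa$. Consider the cyclic words
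$$\text{type I: }(\tau\,c\,\tau'c),\qquad\qquad\text{type II: }(f\,c\,a\,c\,b\,c).$$
Call a word *admissible* if it is a factor, of length at most $6$, of one of them.

This set of cyclic words is stable under the mirror. It is also stable under the defining relations: the only possible applications of the cubic relations exchange $(fa\,c\,ab\,c)$ or $(ab\,c\,bf\,c)$ with the word of type II.

Let $U\subset N$ be the set of elements represented by admissible words. Then every word representing an element of $U$ is admissible. So $U$ is closed under left and right divisors.

**Lemma 4.2.** Let $v,p,q\in N$.

1. If $vc,vf\in U$, then $v$ is a right divisor of $acb$.
2. If $vp,vq\in U$ and $p,q$ have a right lcm $p\vee q$, then $v(p\vee q)\in U$.

*Proof.* First let $p,q$ be distinct letters with $vp,vq\in U$. Fix a word for $v$. It has length at most $5$, and we may assume it is nonempty.

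Suppose that $v$ ends in $c$, so that $p,q\in\{a,b,f\}$. A word of length at least $2$ has at most one continuation of type II, so $v$ is a factor of type I. If $v$ had length $5$, its continuation would be unique. Hence $v$ is a suffix of some $c\tau c$, and $v(p\vee q)=v\,ab$ is admissible.

Suppose that $v$ ends in another letter. If $v$ has length at least $2$, each type allows at most one continuation, so $v$ is a factor of both types. Whatever its length, $v$ is therefore a suffix of $fca$, $bcf$ or $acb$. The pair $\{p,q\}$ is then $\{b,c\}$, $\{a,c\}$ or $\{f,c\}$ respectively. The words $fca\cdot bcb$ and $bcf\cdot aca$ are admissible.

This proves (1), and (2) for letters. For general $p,q\ne1$ we use induction on the length of $p\vee q$. Let $x,y$ be first letters of $p,q$. If $x=y$, replace $v$ by $vx$.

Otherwise put $w=x\vee y$, so that $vw\in U$. The induction hypothesis with prefix $vx$ gives $v(p\vee w)\in U$. With prefix $vy$ it then gives $v(p\vee w\vee q)=v(p\vee q)\in U$. ∎

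Let $E=U\sqcup\{\bar u:u\in U\}$. Its only defined products are
$$u\cdot v=uv,\qquad v\cdot\overline{uv}=\bar u,\qquad\overline{uv}\cdot u=\bar v\qquad(uv\in U).$$
This partial product is cancellative. It is associative, in the sense that $(xy)z$ is defined exactly when $x(yz)$ is, and then they agree. For instance, both bracketings of $u\cdot\bar v\cdot u'$ are defined exactly when $v=u'wu$ for some $w$, and both give $\bar w$.

The length given by $|u|$ on $u$ and by $7-|u|$ on $\bar u$ is additive, and vanishes only at $1$. With $\Delta=\bar1$ we have $u\bar u=\bar uu=\Delta$. So every element divides $\Delta$ on both sides.

By the germ criterion [BDM, §2; DDGKM, Ch. VI], a finite partial monoid with these properties presents a Garside monoid with set of simple elements $E$, provided that $E$ is a lattice for left divisibility.

**Lemma 4.3.** $E$ is a lattice for left divisibility.

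*Proof.* We have $u\le\bar v$ if and only if $vu\in U$. We have $\bar u\le\bar v$ if and only if $v$ right-divides $u$. Every admissible word is a suffix of one of length $6$. So the atoms of $E$ are the four letters and the elements $\bar u$ with $|u|=6$.

A finite bounded poset is a lattice if any two elements covering a common element have a join [BEZ, Lemma 2.1]. If $xx'=\Delta$, left multiplication by $x$ identifies the order ideal $[1,x']$ with $[x,\Delta]$. It therefore suffices to show that any two atoms have a join.

- Two letters $x,y$ with $\{x,y\}\ne\{c,f\}$ have join $x\vee y$, by Lemma 4.2(2).
- The letters $c,f$ have join $\overline{acb}$, by Lemmas 4.1 and 4.2(1), since $acbc$ and $acbf$ are admissible.
- The join of $\bar u$ and $\bar u'$ is $\bar v$, where $v$ is the greatest common right divisor of $u$ and $u'$.
- The upper bounds of a letter $x$ and of $\bar u$ are the $\bar v$ such that $v$ right-divides $u$ and $vx\in U$. By the mirror of Lemma 4.2(2), these $v$ are closed under left lcm. The greatest of them gives the join. ∎

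In the group presented by $E$ we have $\bar u=\Delta u^{-1}=u^{-1}\Delta$. Both sides of each defining relation of $N$ are admissible. So this group is $K\times\langle\Delta\rangle$, and we identify it with $B(3d,3,3)$ by $\Delta=\delta^3$.

Every admissible word of length $6$ is a cyclic rotation of a word equal to $(abc)^2$ in $N$. By (2), the atoms $\bar u$ are thus conjugates of $t^3$. The four letters are conjugates of $s_1$. Hence we have a reflection Garside structure, which completes the "if" direction of Theorem B.

## 5. Splitting centralizers in Garside groups

The non-existence proof uses a product decomposition that holds in every Garside group. It develops the familiar ideas of cycling and of meet-closed summit sets; compare [LL1] for abelian subgroups.

Fix a Garside structure $(M,\Delta)$ on $G$ and a central positive power $D$ of $\Delta$. Put
$$\rho(p,q)=\min\{c\in\mathbb N: D^{-c}p\le q\le D^cp\},\qquad S(g)=\lim_{N\to\infty}\tfrac1N\min\{c\in\mathbb Z:g^N\le D^c\}.$$
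Then $\rho$ is a left-invariant metric with finite balls. The limit $S(g)$ exists by subadditivity and is invariant under conjugation.

Call $g$ *semipositive* if it is conjugate to an element of $M$. Equivalently, $p\le gp$ for some $p\in G$. In that case every forward orbit $\{g^Nq:N\ge0\}$ is bounded below.

### 5.1 The decomposition

Let $A\le G$ be a finitely generated abelian subgroup containing $D$. Let $C$ be its centralizer, acting on $G$ by left multiplication. Call a subset of $G$ *good* if it is nonempty, closed under $\wedge$, and a finite union of $C$-orbits.

Good sets exist. For large $c$, take all $p$ such that $D^{-c}p\le ap\le D^cp$ for each $a$ in a finite generating set of $A$. This set is closed under $\wedge$. The tuple $(p^{-1}ap)_a$ takes finitely many values on it and determines the orbit $Cp$.

Fix a minimal good set $X$. Taking the meet of a forward orbit in $X$ shows:
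$$\text{if }g\in C\text{ is semipositive, then }p\le gp\text{ for some }p\in X.\tag{3}$$

**The group $\Gamma$.** For a finite nonempty $F\subset A$, define $f_F:X\to X$ by $f_F(p)=\bigwedge_{a\in F}ap$. This map preserves meets and commutes with $C$. Its image is good, so it is surjective. Since $C$ acts freely with finitely many orbits, it is bijective. Thus $f_F$ is an order automorphism of $X$.

We have $f_Ff_{F'}=f_{FF'}$ and, pointwise, $f_F\wedge f_{F'}=f_{F\cup F'}$. So the maps $f_F^{-1}f_{F'}$ form an abelian group $\Gamma\supset A$, which commutes with $C$ and is closed under pointwise meet.

An element of $\Gamma$ is determined by its values on finitely many orbit representatives. Hence $\Gamma$ is a lattice-ordered abelian group with finite intervals, and each element lies between two powers of $D$.

A lattice-ordered abelian group with finite intervals is free on its minimal positive elements, with the coordinatewise order [Bou]. Each of these elements must occur in $D$. Thus
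$$\Gamma=\mathbb Z^k,\quad\text{with basis }\beta_1,\dots,\beta_k,\qquad k\ge\operatorname{rank}A.$$
We write $\gamma_i$ for the coordinates of $\gamma\in\Gamma$. All $D_i$ are positive.

**Coordinates on $X$.** For $p,q\in X$, the set $\{\gamma\in\Gamma:q\le\gamma p\}$ is nonempty and closed under meets. It is bounded below, as one sees by comparing $p$ and $q$ with the orbit representatives using powers of $D$. Let $\nu(p,q)\in\mathbb Z^k$ be its least element.

The function $\nu$ is $C$-invariant, and $q\le p$ if and only if $\nu(p,q)\le0$. In additive notation, the definition gives
$$\nu(p,p'')\le\nu(p,p')+\nu(p',p''),\qquad\nu(p,p)=0,$$
$$\nu(\gamma p,\gamma'q)=\nu(p,q)+\gamma'-\gamma,\qquad\nu(p\wedge p',q)=\max\bigl(\nu(p,q),\nu(p',q)\bigr).$$

Let $L_i$ be the quotient of $X$ obtained by identifying $p$ and $q$ when $\nu_i(p,q)=\nu_i(q,p)=0$. The function $\nu_i$ descends to $L_i$. Order $L_i$ by $q\le p\iff\nu_i(p,q)\le0$. The groups $C$ and $\Gamma$ act on $L_i$, and $\beta_j$ acts trivially for $j\ne i$.

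**Proposition 5.1.** The map $X\to L_1\times\dots\times L_k$ is an isomorphism of posets.

*Proof.* Only surjectivity needs proof. Let $p_1,\dots,p_k\in X$. Let $\gamma^{(i)}\in\Gamma$ have $i$-th coordinate $0$ and all other coordinates large, and put $p=\bigwedge_j\gamma^{(j)}p_j$. Then $\nu_i(p_i,p)\le0$, and
$$\nu_i(p,p_i)=\max_j\bigl(\nu_i(p_j,p_i)-\gamma^{(j)}_i\bigr)=0.$$
By the triangle inequality, $p$ and $p_i$ have the same image in $L_i$. ∎

So each $L_i$ has meets and finite intervals. It is directed, hence a lattice. On $X$, the metric $\rho$ is bi-Lipschitz equivalent to the product of the metrics $\max(\nu_i(p,q),\nu_i(q,p))$. In particular these metrics have finite balls.

For $g\in C$ put $\tau_i(g)=\lim_N\nu_i(p,g^Np)/N$, which does not depend on $p$. Then
$$S(g)=\max_i\frac{\tau_i(g)}{D_i},\qquad\tau_i(g^N\gamma)=N\tau_i(g)+\gamma_i\quad(\gamma\in A,\ N\ge0).\tag{4}$$

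### 5.2 Thick and thin factors

The function $\nu_i(p,q)+\nu_i(q,p)$ is a metric with finite balls on $Y_i=L_i/\langle\beta_i\rangle$.

It is the metric of a connected graph. To see this, translate $q$ so that $\nu_i(q,p)=0$. The points $p_j=q\wedge\beta_i^jp$, for $0\le j\le\nu_i(p,q)$, lead from $p$ to $q$ and satisfy
$$p_j\le p_{j+1}\le\beta_ip_j.\tag{5}$$
So consecutive points are at distance at most $1$ in $Y_i$.

Call $i$ *thick* if $Y_i$ is infinite, and *thin* otherwise.

**Lemma 5.2.** We have $k+\#\{\text{thick indices}\}\le\operatorname{cd}G$.

*Proof.* Each $\beta_i$-orbit is an isometric copy of $\mathbb Z$ in $L_i$.

Let $i$ be thick. Then $Y_i$ is an infinite, connected, locally finite graph with finitely many $C$-orbits of vertices. So it contains a bi-infinite geodesic. Lift this to a sequence $(p_j)_{j\in\mathbb Z}$ satisfying (5).

For $j\le j'$ we get $\nu_i(p_{j'},p_j)\le0$ and $\nu_i(p_j,p_{j'})\le j'-j$. Both are equalities, because their sum is $j'-j$. Hence $(j,N)\mapsto\beta_i^Np_j$ is a quasi-isometric embedding $\mathbb Z^2\to L_i$.

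By Proposition 5.1, a free abelian group of rank $k+\#\{\text{thick indices}\}$ embeds coarsely in $G$. Sauer [S, Theorem 1.2] proved that if a countable group $\Lambda$ of finite cohomological dimension embeds coarsely in $G$, then $\operatorname{cd}\Lambda\le\operatorname{cd}G$. ∎

**Lemma 5.3.** If $i$ is thin, then $\tau_i:C\to\mathbb R$ is a homomorphism, and its kernel has finite orbits on $L_i$.

*Proof.* Let $p_1,\dots,p_s$ represent the $\beta_i$-orbits in $L_i$, and put $\eta(q)=\frac1s\sum_j\nu_i(p_j,q)$. Each $g\in C$ permutes the $p_j$ up to powers of $\beta_i$. So $\eta(gq)-\eta(q)$ is independent of $q$ and defines a homomorphism. This homomorphism is $\tau_i$, because $\eta-\nu_i(p_1,\cdot)$ is bounded. The level sets of $\eta$ are finite, because $\eta(\beta_iq)=\eta(q)+1$. ∎

### 5.3 Elements of length one

Assume now that there is a homomorphism $\ell:G\to\mathbb Z$ that is positive on $M\setminus\{1\}$. Call $a\in G$ *elementary* if it is semipositive and $\ell(a)=1$.

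For such $a$ we have $S(a)\ge1/\ell(D)>0$. Also, if $p\le ap$, then nothing lies strictly between $p$ and $ap$.

**Lemma 5.4.** Let $a\in C$ be elementary. There is an index $i=i(a)$ such that $\tau_i(a)=D_iS(a)>0$ and $\tau_j(a)=0$ for $j\ne i$. If $i$ is thin, then every $g\in C$ commutes with some positive power of $a$.

*Proof.* By (3), choose $p\in X$ with $p\le ap$. Since $ap$ covers $p$, they differ in exactly one coordinate $i$. With (4), this gives the first claim.

If $i$ is thin, then $a^Np=\beta_i^{N'}p$ for some $N\ge1$ and some $N'$. For all $j\ge0$ we get
$$\rho(p,a^{-Nj}ga^{Nj}p)=\rho(\beta_i^{N'j}p,\beta_i^{N'j}gp)=\rho(p,gp).$$
Balls are finite, so two of the conjugates $a^{-Nj}ga^{Nj}$ coincide. ∎

**Lemma 5.5.** For each elementary $a$ there is a homomorphism $\chi_a:C_G(a)\to\mathbb Z$ with $\chi_a(a)=1$ and the following properties.

1. If $g\in C_G(a)$ is semipositive, then $\chi_a(g)\ge0$ and $ga^{-\chi_a(g)}$ is semipositive.
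2. If $b\ne a$ is elementary and commutes with $a$, then $\chi_a(b)=0$.
3. For any $A$ and $X$ as in §5.1 with $a\in C$, and for $i=i(a)$, we have $\chi_a(\gamma)=\gamma_i/\tau_i(a)$ for all $\gamma\in A$.

*Proof.* First apply §5.1 to the subgroup $\langle a,D\rangle$, whose centralizer is $C_G(a)$. By (3), the set $\{p\in X:p\le ap\}$ is good, so it equals $X$. Thus $ap$ covers $p$ for every $p\in X$. It follows that $a$ is a minimal positive element of $\Gamma$, say $a=\beta_1$.

If $Y_1$ had two points, (5) would give a point strictly between some $p$ and $ap$. Hence $L_1\cong\mathbb Z$, with $a$ acting as $+1$. Each $g\in C_G(a)$ acts on $L_1$ as translation by an integer, which we call $\chi_a(g)$.

(1) Choose $p\in X$ with $p\le gp$. Then $\chi_a(g)\ge0$, and $a^{\chi_a(g)}p\le gp$ holds in every coordinate.

(2) By (1), $ba^{-\chi_a(b)}$ is semipositive, of length $1-\chi_a(b)$. If $\chi_a(b)\ne0$, this forces $\chi_a(b)=1$ and $b=a$.

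(3) By (4) we have $S(a)=1/D_1$, and for $g\in C_G(a)$ and large $N$,
$$S(a^Ng)=(N+\chi_a(g))\,S(a).$$
Now use the decomposition attached to an arbitrary $A$. By (4) and Lemma 5.4, $S(a^N\gamma)=(N\tau_i(a)+\gamma_i)/D_i$ for large $N$. Comparing the two formulas gives the claim. ∎

## 6. Non-existence

Let $G$ be either $B(de,e,r)$, with $d,e\ge2$ and $r\ge3$, or $B(G_{31})$. Suppose that $G$ has a reflection Garside structure. By (F1), all braid reflections are elementary. We must show that $G$ is of the first kind, with $e=r=3$.

The group $G_{31}$ has a single orbit of hyperplanes and a point stabilizer $G(4,2,3)$ [OT, Appendix C]. In that case put $e=2$ and $r=3$. By (F3) and (F4), in both cases $G$ contains
$$G_0=\omega^{-1}(e\mathbb Z)\subset\mathrm{Art}_r,$$
and braid reflections of $G_0$ are braid reflections of $G$.

### 6.1 A divisibility condition

Put
$$z=t^e,\qquad s=s_1,\qquad J_1=t,\qquad J_{i+1}=s_iJ_is_i,\qquad T_i=J_1\cdots J_i.$$
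The $J_i$ generate a free abelian group of rank $r$. The element $T_i$ is central in $\mathrm{Art}_i$, and $J_{i+1}$ centralizes $\mathrm{Art}_i$.

From now on $\delta=ts$, so that $\delta^2=T_2$. We have
$$\mathrm{Art}_2/\langle\delta^2\rangle=\langle t\rangle*\langle\delta\rangle=\langle s\rangle*\langle\delta\rangle\cong\mathbb Z*\mathbb Z/2.$$
The description of centralizers in free products gives three facts:

- $s$ commutes with no positive power of $z$;
- $z$ commutes with no positive power of $s$;
- the centralizer of $\delta$ in $\mathrm{Art}_2$ is $\langle\delta\rangle$.

Let $A$ be generated by $D$ and $A_0=G_0\cap\langle T_2,J_3,\dots,J_r\rangle$. Its rank is at least $n-1$, where $n$ is the rank of $W$. This is clear when $n=r$.

For $G_{31}$, a pure braid in $A_0$ has winding number zero around each hyperplane outside the stabilizer. A nontrivial pure power of $D$ is central and has nonzero length, so it has the same nonzero winding number around all hyperplanes. Hence $A$ has rank $3$.

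Apply §5 to $A$. By (F2) and Lemma 5.2, at most one index is thick. Both $z$ and $s$ lie in $C$, and by Lemma 5.4 both $i(z)$ and $i(s)$ are thick. So they are equal, say to $1$, and all other indices are thin. Lemma 5.5(3) now gives
$$\chi_s=m\,\chi_z\ \text{ on }A,\qquad m=S(z)/S(s)>0.\tag{6}$$

We compute both sides. Put $\kappa=\chi_z(J_2t^{-1})\in\mathbb Z$. The elements $s_2,\dots,s_{r-1}$ commute with $t$, and $\chi_z$ vanishes on them by Lemma 5.5(2). Hence $\chi_z(J_it^{-1})=\kappa$ for all $i\ge2$, and
$$\chi_z(J_i^e)=1+e\kappa,\qquad\chi_z(T_i^e)=i+(i-1)e\kappa\qquad(2\le i\le r).\tag{7}$$

The element $t'=s_2s_1ts_1^{-1}s_2^{-1}$ commutes with $s$, and with $T_i$ for $i\ge3$. By Lemma 5.5(2), $\chi_s(t'^e)=0$. Also $\omega(T_it'^{-i})=0$, so $T_it'^{-i}\in C_G(s)$. Therefore $\chi_s(T_i^e)=e\,\chi_s(T_it'^{-i})$. With (6) and (7) this gives
$$m\bigl(i+(i-1)e\kappa\bigr)\in e\mathbb Z\qquad(3\le i\le r).\tag{8}$$

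### 6.2 The group $G_{31}$

Here $z$ and $s$ are conjugate in $G$, so $m=1$. Then (8), with $e=2$ and $i=3$, says that $3+4\kappa$ is even. This is a contradiction.

### 6.3 The groups $G(de,e,r)$

Now $G=G_0$. We show that $\kappa=0$ and $m=1$. Put $P=G\cap\mathrm{Art}_2\subset C$ and $x=T_2^e$.

**Step 1: $\kappa=0$, and $m$ is a positive integer.**

The group $P$ is generated by $z$ and the elements $t^ist^{-i}$. The latter are conjugate to $s$ by $(tJ_3^{-1})^i\in C$. By Lemmas 5.3 and 5.4, $\tau_j$ vanishes on $P$ for $j\ne1$.

Thus $x\in A\cap P$ is a power of $\beta_1$. It is a positive power, since $\ell(x)>0$. So $x$ is semipositive, and $\chi_z(x)=2+e\kappa>0$. As $e\ge2$, we get $\kappa\ge0$.

By Lemma 5.5(1), $xz^{-2-e\kappa}$ is semipositive. Since $\omega\ge0$ on braid reflections, $-e^2\kappa=\omega(xz^{-2-e\kappa})\ge0$. Hence $\kappa=0$ and $xz^{-2}$ is semipositive. By (6) and (7),
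$$m=\chi_s(J_3^e)\in\mathbb Z_{>0}.\tag{9}$$

**Step 2: $P$ acts simply transitively on $L_1$.**

For $j\ne1$, the group $P$ has a finite orbit in $L_j$ by Lemma 5.3, and it fixes the meet of that orbit. Choose such a fixed point for each $j\neq1$, and identify $L_1$ with the corresponding fibre of $X$. Then $P$ acts freely on $L_1$.

Let $p,q$ lie in this fibre, and put $g=qp^{-1}\in G$. For large $N$ we have $x^{-N}p\le q\le x^Np$. So $u=x^Ng$ and $v=g^{-1}x^N$ are semipositive, and therefore are products of conjugates of the generators $\sigma_i$ of $\mathrm{Br}_{r+1}$. Their product $uv=x^{2N}$ lies in $\mathrm{Br}_3$.

We use the Dehornoy order [DDRW]. It is a left-invariant total order, in which a braid is greater than $1$ exactly when it has a word whose generator of highest index occurs only positively. By Laver's theorem, every conjugate of a generator is greater than $1$. So $u$ and $v$ are at least $1$ in this order.

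If $u\notin\mathrm{Br}_3$, then $u$ has such a word with highest index at least $3$. So does $v^{-1}=(uv)^{-1}u$, which is a contradiction. Hence $g\in\mathrm{Br}_3\cap G=P$.

**Step 3: a $\delta$-invariant lattice order on $P$.**

Put $\lambda=\delta J_3^{-1}\in C$. Then $\lambda^2=T_2J_3^{-2}\in A$, and $\chi_z(\lambda^{2e})=0$ by (7). By Lemma 5.5(3), $\lambda^2$ acts trivially on $L_1$. So $\lambda$ fixes the point $o=p\wedge\lambda p$, for any $p\in L_1$.

Identify $P$ with $L_1$ by $g\mapsto go$. This gives a left-invariant lattice order $\preceq$ on $P$. If $g\preceq g'$, then $g^{-1}g'$ is semipositive. In particular $\ell$ is strictly increasing for this order.

Let $w\in\mathrm{Art}_2$ and $i\in\mathbb Z$ satisfy $\omega(w)+i\in e\mathbb Z$. Then $wJ_3^i\in C$ and $wJ_3^ig=(wg\delta^i)\lambda^{-i}$. So $wJ_3^i$ acts on $P$ by
$$g\longmapsto wg\delta^i,$$
and this map preserves $\preceq$. In particular, the following are order automorphisms of $P$:

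- conjugation by $\delta$;
- right multiplication by $\Omega=\delta^e$, which is the action of $J_3^e$;
- the map $h(g)=t^{-1}g\delta$.

**Step 4: there is a conjugate $a\in P$ of $s$ with $1\preceq a$ and $a^2\wedge\Omega=a$.**

Meets and joins now refer to $\preceq$. The set $\{g\in P:g\preceq zg\}$ is nonempty by (3). It is closed under meets and invariant under $h$.

The map $h^{2e}$ is left multiplication by the semipositive element $xz^{-2}$. So forward $h$-orbits are bounded below. Taking the meet of such an orbit, we find $g\in P$ with $g\preceq zg$ and $g\preceq h(g)$.

Put $a=g^{-1}h(g)$ and $b=\delta^{-1}a\delta$. Then $1\preceq a$, $1\preceq b$, $\ell(a)=1$ and $\omega(a)=0$. So $a$ is conjugate to an atom, and by (F4) it is conjugate to $s$ in $G$. Since $e\ge2$,
$$gab=h^2(g)\preceq h^e(g)=z^{-1}g\Omega\preceq g\Omega.$$
Thus $b\preceq a^{-1}\Omega$.

Conjugation by $\delta$ exchanges $a$ and $b$, so it fixes $a\vee b$. Hence $a\vee b$ lies in $\langle\delta\rangle\cap P=\langle\Omega\rangle$. Its length is positive, so $\ell(a\vee b)\ge\ell(\Omega)$.

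It follows that $a\vee b\not\preceq a^{-1}\Omega$, and therefore $a\not\preceq a^{-1}\Omega$. As $a$ covers $1$, we get $a\wedge a^{-1}\Omega=1$, that is, $a^2\wedge\Omega=a$.

**Step 5: $m=1$.**

We have $a^N\wedge\Omega=a$ for all $N\ge1$. Indeed $\Omega\preceq a\Omega$, so by induction $a^{N+1}\wedge\Omega\preceq a(a^N\wedge\Omega)=a^2$, and Step 4 applies.

Suppose that $a^N\preceq\Omega^j$ with $N,j\ge1$. Then $a^N\Omega^{1-j}\preceq a^N\wedge\Omega=a$, so $a^{N-1}\preceq\Omega^{j-1}$. Repeating this shows that $j\ge N$.

The element $J_3^e$ acts on $L_1$ as $\beta_1^c$, where $c=(J_3^e)_1$. We have just shown that $\nu_1(o,a^No)>(N-1)c$ for all $N\geq 1$. So $\tau_1(a)\ge c$.

By Step 1, $i(a)=1$. Thus $\tau_1(s)=D_1S(s)=D_1S(a)=\tau_1(a)$. By (9) and Lemma 5.5(3), $m=c/\tau_1(s)\le1$. Hence $m=1$.

**Conclusion.** With $\kappa=0$ and $m=1$, condition (8) says that $e$ divides every $i$ with $3\le i\le r$. Since $e\ge2$, this forces $e=r=3$. The proof of Theorem B is complete. ∎
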